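\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\RR}{\mathcal R}
\newcommand{\CC}{\mathcal C}

\title{A characterization of Fatou's theorem in lattice approach regions of the infinite-dimensional polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all radial approach regions, closed under coordinatewise maxima and minima, in which every function in $H^\infty(\T^\infty)$ converges almost everywhere to its boundary function. The class of such regions contains all monotone approaches and all regions defined by monotone inequalities between pairs of coordinates. Fatou's theorem holds if and only if, for each $\varepsilon>0$, only boundedly many coordinates can be moved independently through hyperbolic distance $\varepsilon$ near the boundary. Equivalently, up to an arbitrarily small hyperbolic error, the region eventually lies in a finite product of monotone families. Necessity is proved for arbitrary regions, with failure at almost every point. Sufficiency rests on an approximate form of Dilworth's theorem. We also show that such a region admits non-tangential apertures $(\alpha_n)$ exactly when $\alpha_n\to0$.
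\end{abstract}

\section{Introduction}

By the theorems of Fatou \cite{Fatou} and of Jessen, Marcinkiewicz, and Zygmund \cite{JMZ}, a bounded analytic function of finitely many variables converges at almost every point of the torus, however the radii tend to $1$. With infinitely many variables some relation between the radii has to be imposed, and the basic problem is to decide which relations are enough.

Aleman, Olsen, and Saksman \cite{AOS} began the study of this problem. They proved convergence along curves such as $(r,r^2,r^3,\ldots)$ and showed that unrestricted convergence fails in $H^\infty(\T^\infty)$. Sun, Lu, and Zu \cite{SLZ}, answering two of their questions, proved that it still fails in the region $r_1\ge r_2\ge\cdots$. They also proved convergence along every fixed sequence of radius vectors that increases in each coordinate. These results treat particular approaches, and they leave open what separates convergence from divergence.

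All the approaches just mentioned are \emph{lattices}: they are closed under coordinatewise maxima and minima. So is every region defined by a system of inequalities
\[
 r_n\ge\varphi_{n,m}(r_m)\qquad(n,m\ge1)
\]
with non-decreasing functions $\varphi_{n,m}$. This includes the analogues of the classical restricted approach regions. We solve the problem for all lattices.

Let $\RR=c_0\cap[0,1)^\infty$ and $\RR_N=\{r\in\RR:r_1,\ldots,r_N>1-1/N\}$. An \emph{approach region} is a set $E\subset\RR$ whose tails $E_N=E\cap\RR_N$ are all nonempty. It has the \emph{Fatou property} if, for every $f\in H^\infty(\T^\infty)$,
\[
 \lim_{N\to\infty}\ \sup_{r\in E_N}|f(r\zeta)-f^*(\zeta)|=0
 \quad\text{for almost every }\zeta\in\T^\infty .
\]
Thus the approach inside $E$ is allowed to depend on the boundary point. We measure radii in the hyperbolic scale $h(x)=\log\frac{1+x}{1-x}$. A set $W\subset\RR$ \emph{$\varepsilon$-shatters} a finite set $J\subset\N$ if there are levels $a_n\ge0$ such that, for every $I\subset J$, some $r\in W$ satisfies
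\[
 h(r_n)\ge a_n+\varepsilon\quad(n\in I),
 \qquad
 h(r_n)\le a_n\quad(n\in J\setminus I).
\]
Let $\dim_\varepsilon W$ be the supremum of $|J|$ over such sets. This is the fat-shattering dimension of Kearns and Schapire \cite{KS}.

We prove that a lattice approach region $E$ has the Fatou property if and only if
\[
 \text{for every $\varepsilon>0$ there is $N$ with }\dim_\varepsilon E_N<\infty,
\]
see Theorem~\ref{thm:main}. The same theorem gives a converse to the positive result of \cite{SLZ}: a lattice with the Fatou property is, near the boundary and up to an arbitrarily small hyperbolic error, contained in a finite product of monotone families. The necessity of the condition holds for every region, see Section~2.

The criterion is easy to test. Fix positive numbers $\lambda_n\to\infty$ and write $r_n=\exp(-\lambda_ne^{u_n})$, so that constant sequences $u$ give curves of the kind considered in \cite{AOS}. For a pseudometric $d$ on $\N$, the region $|u_n-u_m|\le d(n,m)$ has the Fatou property exactly when $(\N,d)$ is totally bounded. In particular, the restricted region $|u_n-u_m|\le\delta$ fails to have it for every $\delta>0$. On the other hand, the ordered region $u_1\le u_2\le\cdots\le u_1+K$ has it for every finite $K$. These examples, the non-tangential theorem, and an $L^p$ criterion for dyadic radii are given in Section~4. We do not characterize regions that are not lattices, and Proposition~\ref{prop:nonlattice} shows that our condition is not sufficient for them.

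In the counterexamples of \cite{SLZ}, the radius of each coordinate ranges over an interval whose hyperbolic length tends to infinity. We have to work with a fixed, arbitrarily small length. We therefore use averages of monomials, and add them with weights that keep the sum bounded. The weights are in the spirit of Aleksandrov's construction of inner functions \cite{Aleksandrov}.

The closest precedent for the criterion is in the theory of Riemann sums, which Karagulyan \cite{Karagulyan} relates to averages over rectangles in $\T^\infty$. There Rudin \cite{Rudin} derived divergence from large independent families, and Dubins and Pitman \cite{DP} derived convergence from finitely many chains. For discrete radii, Dilworth's theorem \cite{Dilworth} connects these two conditions. For continuous radii it does not apply, since arbitrarily many coordinates may be independent at scales below $\varepsilon$. Our main tool is a version of Dilworth's theorem that tolerates such errors, with a loss independent of the width. Its proof borrows two-step domination from Chv\'atal and Lov\'asz \cite{CL}, the use of minimax for domination from Bousquet, Lochet, and Thomass\'e \cite{BLT}, and induction on the clique number from the theory of $\chi$-bounded graphs \cite{Gyarfas}. Once it is available, convergence follows from the maximal theorem of \cite{SLZ} and the Schwarz lemma.

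We end the introduction with some notation. Haar measure on $\T^\infty$ is denoted by $m_\infty$, and products of sequences are taken coordinatewise. We identify $H^\infty(\T^\infty)$ with the bounded holomorphic functions on $c_0\cap\D^\infty$, see \cite[Chapter 5]{DefantBook}, and $f^*$ denotes the boundary function. Polynomials are analytic polynomials in finitely many variables. For $r\in[0,1]^\infty$, the product Poisson operator $P_r$ is the convolution with the probability measure whose Fourier coefficients are $\prod_nr_n^{|\gamma_n|}$. Thus $P_rP_{r'}=P_{rr'}$, and $f(r\zeta)=P_rf^*(\zeta)$ almost everywhere for $r\in\RR$. A \emph{chain} is a subset of $[0,1]^\infty$ that is totally ordered coordinatewise. Finally, $\varrho(z,w)=|z-w|/|1-\bar zw|$, so that $\varrho(a,b)=\tanh(|h(a)-h(b)|/2)$ for $a,b\in[0,1)$.

\section{Necessity: divergence in regions of infinite dimension}

No lattice structure is needed for the theorem of this section.

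\begin{theorem}\label{thm:divergence}
Let $\varepsilon>0$, and let $W_N\subset\RR_N$ satisfy $\dim_\varepsilon W_N=\infty$ for every $N$. Then there are $f\in H^\infty(\T^\infty)$, integers $N_k\to\infty$, and finite sets $S_k\subset W_{N_k}$ such that
\[
 \liminf_{k\to\infty}\ \max_{r\in S_k}|f(r\zeta)-f^*(\zeta)|>0
 \quad\text{for almost every }\zeta\in\T^\infty .
\]
\end{theorem}

Listing the sets $S_k$ one after another gives a sequence of radius vectors, independent of the boundary point, along which convergence to $f^*$ fails almost everywhere.

\subsection{Polynomials that detect independent coordinates}

\begin{lemma}\label{lem:block}
For each $\varepsilon>0$ there is $c>0$ with the following property. If $W$ $\varepsilon$-shatters a set of $m\ge2$ coordinates, then there are a polynomial $g$ and a finite set $S\subset W$ such that $|g|<1$ almost everywhere on $\T^\infty$, $\|g\|_2=m^{-1/2}$, and
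\[
 m_\infty\Bigl(\max_{r\in S}|g(r\zeta)|<c\Bigr)\le\frac1{c^2m}.
\]
\end{lemma}

\begin{proof}
Let $0\le x<y<1$ satisfy $h(y)-h(x)=\varepsilon$, and put $\gamma=\lfloor1/(1-y)\rfloor$. Since $\frac{1+y}{1+x}\le\frac{1-x}{1-y}$, we have $1-x\ge e^{\varepsilon/2}(1-y)$, and hence $\gamma(y-x)\ge\varepsilon/4$. Also $y^{\gamma-1}\ge1/e$ and $y\ge\tanh(\varepsilon/2)$. Therefore
\begin{equation}\label{eq:gap}
 y^\gamma-x^\gamma\ge y^\gamma\bigl(1-e^{-\gamma(y-x)}\bigr)
 \ge e^{-1}\tanh(\varepsilon/2)\bigl(1-e^{-\varepsilon/4}\bigr)=:2\pi c .
\end{equation}

Let $J$ be the shattered set, with levels $a_n$, and let $S$ consist of one witness $r^I$ for each $I\subset J$. Define $x_n,y_n$ by $h(x_n)=a_n$ and $h(y_n)=a_n+\varepsilon$, choose $\gamma_n$ as above, and set
\[
 g(z)=\frac1m\sum_{n\in J}z_n^{\gamma_n}.
\]
The first two assertions are clear. Given $\zeta$, put $\xi_n=\Re\zeta_n^{\gamma_n}$ and $I=\{n\in J:\xi_n>0\}$. Then
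\[
 \Re g(r^I\zeta)\ge\frac1m\sum_{n\in J}\bigl(y_n^{\gamma_n}\xi_n^+-x_n^{\gamma_n}\xi_n^-\bigr).
\]
The summands are independent and bounded by $1$ in modulus. Their means are $(y_n^{\gamma_n}-x_n^{\gamma_n})/\pi\ge2c$ by \eqref{eq:gap}. Chebyshev's inequality completes the proof.
\end{proof}

\subsection{Construction of the function}

Put $F_0=0$. Suppose that $F_{k-1}$ is a polynomial bounded by $1$ on $\T^\infty$. Multiplying the trigonometric polynomial $(1-|F_{k-1}|^2)/2$ by a suitable monomial in the same variables, we obtain a polynomial $G_k$ with
\[
 |G_k|=\tfrac12\bigl(1-|F_{k-1}|^2\bigr)\le1-|F_{k-1}|\quad\text{on }\T^\infty .
\]
Given a polynomial $g_k$ with $|g_k|<1$ almost everywhere, define
\begin{equation}\label{eq:recursion}
 F_k=F_{k-1}+G_kg_k .
\end{equation}
Then $1-|F_k|\ge(1-|F_{k-1}|)(1-|g_k|)\ge0$ on $\T^\infty$. If $\sum_k\|g_k\|_1<\infty$, then $F_k$ converges almost everywhere and in $L^2$ to the boundary function of some $f\in H^\infty(\T^\infty)$. Moreover, $1-|f^*|\ge\prod_k(1-|g_k|)>0$ almost everywhere, so
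\begin{equation}\label{eq:gate}
 \lim_{k\to\infty}|G_k(\zeta)|=\tfrac12\bigl(1-|f^*(\zeta)|^2\bigr)>0
 \quad\text{for almost every }\zeta .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:divergence}]
We use \eqref{eq:recursion}. Once $F_{k-1}$ and $G_k$ are known, choose $N_k\ge k$ so that
\begin{equation}\label{eq:close}
 |F_{k-1}(r\zeta)-F_{k-1}(\zeta)|+|G_k(r\zeta)-G_k(\zeta)|\le2^{-k}
 \qquad(r\in\RR_{N_k},\ \zeta\in\T^\infty).
\end{equation}
Apply Lemma~\ref{lem:block} to $W_{N_k}$ with $m$ so large that the resulting $g_k$ and $S_k$ satisfy
\[
 m_\infty\Bigl(\max_{r\in S_k}|g_k(r\zeta)|<c\Bigr)\le2^{-k},
 \qquad
 \|g_k\|_2\le\frac{4^{-k}}{1+|S_1|+\cdots+|S_{k-1}|}.
\]
Since each $P_r$ is a contraction of $L^2$,
\[
 \Bigl\|\max_{r\in S_k}|(f-F_k)(r\,\cdot)|\Bigr\|_2
 \le|S_k|\sum_{l>k}\|g_l\|_2\le4^{-k}.
\]
These maxima therefore tend to $0$ almost everywhere. Together with \eqref{eq:close}, this shows that for almost every $\zeta$,
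\[
 f(r\zeta)-f^*(\zeta)=G_k(\zeta)g_k(r\zeta)+o(1)
 \quad\text{uniformly for }r\in S_k .
\]
By the Borel--Cantelli lemma, almost every $\zeta$ satisfies $\max_{r\in S_k}|g_k(r\zeta)|\ge c$ for all large $k$. The theorem now follows from \eqref{eq:gate}.
\end{proof}

\begin{remark}\label{rem:monotone}
If $W_N=E_N$ for a lattice $E$, we may arrange that every element of $S_{k+1}$ dominates every element of $S_k$. Indeed, let $v$ be the coordinatewise maximum of $S_k$. Only finitely many $n$ have $h(v_n)>\varepsilon/2$, so the subset $\{r\vee v:r\in E_N\}$ of $E_N$ has infinite $\varepsilon/2$-dimension and can be used at the next step. The failure then occurs along a point-dependent approach that increases in every coordinate.
\end{remark}

\section{Sufficiency: the structure of lattice regions}

We can now state the characterization.

\begin{theorem}\label{thm:main}
For a lattice approach region $E$, the following conditions are equivalent.
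\begin{enumerate}[label=\rm(\arabic*)]
\item $E$ has the Fatou property.
\item For every $\varepsilon>0$ there is $N$ such that $\dim_\varepsilon E_N<\infty$.
\item For every $\varepsilon>0$ there are $N$ and countable chains $\CC_1,\ldots,\CC_L$ such that, for each $r\in E_N$, some finitely supported $\tilde r\in\RR\cap(\CC_1\cdots\CC_L)$ satisfies
\[
 \sup_n|h(r_n)-h(\tilde r_n)|\le\varepsilon .
\]
\end{enumerate}
If they fail, then for some $f\in H^\infty(\T^\infty)$ convergence to $f^*$ in $E$ fails almost everywhere.
\end{theorem}

Theorem~\ref{thm:divergence} gives the implication (1)$\Rightarrow$(2) and the last assertion. We prove (2)$\Rightarrow$(3) in the next two subsections, and (3)$\Rightarrow$(1) in the third.

\subsection{An approximate form of Dilworth's theorem}

A family of sets is \emph{nested} if it is totally ordered by inclusion.

\begin{theorem}\label{thm:dilworth}
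For every $d\ge1$ there is $L(d)$ with the following property. Let sets
\[
 U_x^0\supset U_x^1\supset\cdots\supset U_x^{16}\qquad(x\in X)
\]
be given. Suppose that, for each $1\le t\le16$, among any $d+1$ distinct indices there are $x\ne y$ with $U_y^t\subset U_x^{t-1}$. Then there are sets $V_x$ with $U_x^{16}\subset V_x\subset U_x^0$ and a partition of $X$ into at most $L(d)$ classes, on each of which the family $(V_x)$ is nested.
\end{theorem}

It is essential that the number $16$ does not depend on $d$, because in the application $d$ grows as the levels are taken closer together.

Two elements are \emph{incomparable} for a reflexive relation $\to$ if neither is related to the other. The \emph{width} of the relation is the largest size of a pairwise incomparable set. Transitivity is not assumed.

\begin{lemma}\label{lem:kernel}
Let $\to_1$ and $\to_2$ be reflexive relations of width at most $d$ on a finite set $Y$. There is $K\subset Y$ with $|K|\le4d^2$ such that every $v\in Y$ satisfies $v\to_1w\to_2k$ for some $w\in Y$ and $k\in K$. There is also such a set with $k\to_1w\to_2v$ instead.
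\end{lemma}

\begin{proof}
Let $\to$ be either relation, and let $\mu$ be a probability measure on $Y$. By the Motzkin--Straus theorem \cite{MS}, the incomparable pairs have $\mu\otimes\mu$-measure at most $1-1/d$. Hence $\mu\otimes\mu\{(v,w):v\to w\}\ge1/(2d)$, and so
\begin{equation}\label{eq:dominate}
 \mu\{v:v\to w\}\ge\frac1{2d}\quad\text{for some }w\in Y .
\end{equation}
The minimax theorem now gives a probability measure $\nu$ with $\nu\{w:v\to_1w\}\ge1/(2d)$ for every $v$. Apply \eqref{eq:dominate} for $\to_2$ repeatedly, each time to the normalized restriction of $\nu$ to the points not yet related to a chosen point. After at most $4d^2$ steps we have a set $K$ such that the points related by $\to_2$ to no element of $K$ have $\nu$-measure at most $e^{-2d}<1/(2d)$. This proves the first assertion. For the second, reverse both relations and interchange them.
\end{proof}

\begin{lemma}\label{lem:colour}
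Let $\to_1,\ldots,\to_8$ be reflexive relations of width at most $d$ on a set $X$. Call a path $x_0\to_{t_1}x_1\to_{t_2}\cdots\to_{t_l}x_l$ increasing if $t_1<\cdots<t_l$. Let $H$ be a graph on $X$ such that no increasing path leads from one endpoint of an edge to the other. Then the chromatic number of $H$ is bounded in terms of $d$ alone.
\end{lemma}

\begin{proof}
By the de Bruijn--Erd\H{o}s compactness theorem, we may assume that $X$ is finite. For $Y\subset X$, let $\chi(Y)$ be the chromatic number of the induced graph, and let $\omega(Y)\le8d$ be the sum of the widths of the eight relations on $Y$. We bound $\chi(Y)$ by induction on $\omega(Y)$, starting from the empty set. Fix $Y$, and suppose that $\chi\le b$ on all sets with a smaller value of $\omega$. This applies to the set of elements of $Y$ that are $\to_t$-incomparable with a given $x\in Y$.

Let $e=xy$ be an edge in $Y$. We say that $z\in Y$ is \emph{above} $e$ if $x\to_tz$ and $y\to_tz$ for all $3\le t\le6$. We say that it is \emph{below} $e$ if $z\to_tx$ and $z\to_ty$ for all these $t$. Let $B(e)$ be the set of vertices below $e$, and let $A(e)$ be the set of vertices of $Y$ that are neither above nor below $e$. We first show that
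\begin{equation}\label{eq:small}
 \chi(A(e))\le q:=16b+5 .
\end{equation}
The vertices that are incomparable with $x$ or $y$ for some relation can be coloured with $16b$ colours. Let $z$ be any other vertex, and let $s$ be the least index with $x\to_sz$ or $y\to_sz$, with $s=9$ if there is none. For $t<s$ we have $z\to_tx$ and $z\to_ty$. If, say, $x\to_sz$, then $z\to_ty$ is impossible for $t>s$, so $y\to_tz$ for $t\ge s+1$. By the same argument, $x\to_tz$ for $t\ge s+2$. Thus $z$ is above $e$ if $s=1$ and below $e$ if $s\ge7$. If $z,z'$ have the same index $s\in\{2,\ldots,6\}$, then $z\to_{s-1}x\to_{s+2}z'$, so they are not adjacent. This proves \eqref{eq:small}.

Put $m=4d^2$ and $\beta=(m+2)q$. For $Z\subset Y$, call an edge $e$ in $Z$ \emph{low} if $\chi(B(e)\cap Z)\le\beta$. Let $\Lambda(Z)$ consist of the vertices of $Z$ that are isolated in $Z$, or are endpoints of a low edge, or lie below a low edge. We prove three facts. Each increasing path displayed below joins the two endpoints of an edge and is therefore impossible.

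\smallskip
\emph{(a) If $Z\ne\emptyset$, then $\Lambda(Z)\ne\emptyset$.}
Suppose that $Z$ has no isolated vertex and no low edge. By Lemma~\ref{lem:kernel}, there is $K\subset Z$ with $|K|\le m$ such that each $z\in Z$ satisfies $k\to_3w\to_4z$ for some $k\in K$ and some $w$. Choose an edge $e_k=ky_k$ in $Z$ for each $k\in K$. The union of the sets $A(e_j)$ has chromatic number at most $mq<\beta$. Hence, for each $k$, there is $z_k\in B(e_k)\cap Z$ outside this union.

Put $I(z)=\{j\in K:z\in B(e_j)\}$. If $z,z'$ are two of the chosen vertices, $j\in I(z)\setminus I(z')$, and $l\in I(z')\setminus I(z)$, then
\[
 l\to_3z\to_4j\to_5z'\to_6y_l .
\]
So the sets $I(z_k)$ are nested. Since $k\in I(z_k)$, the largest of them is $K$, and some $z\in Z$ lies below every $e_k$. For a suitable $k$ this gives $k\to_3w\to_4z\to_5y_k$, a contradiction.

\smallskip
\emph{(b) $\chi(\Lambda(Z))\le1+m(q+\beta)$.}
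Apply Lemma~\ref{lem:kernel} to the set of endpoints of low edges. We obtain at most $m$ low edges $e_k=ky_k$ such that each of these endpoints $v$ satisfies $v\to_5w\to_6k$ for some $w$ and $k$. A non-isolated $z\in\Lambda(Z)$ satisfies $z\to_4v$ for such an endpoint $v$, possibly $v=z$. If $z$ were above the corresponding $e_k$, we would have
\[
 y_k\to_3z\to_4v\to_5w\to_6k .
\]
Hence $z\in A(e_k)\cup(B(e_k)\cap Z)$. One more colour suffices for the isolated vertices.

\smallskip
\emph{(c) If $z\in\Lambda(Z)$ is adjacent to $z'\in Z':=Z\setminus\Lambda(Z)$, then $z'\in\Lambda(Z')$.}
Since $z$ is not isolated in $Z$, there is a low edge $e=xy$ of $Z$ with $z\to_5x$. We may assume that $z'$ is an endpoint of an edge $e'$ in $Z'$. Suppose that $w\in B(e')\cap Z'$ lies outside $A(e)\cup A(zz')$. It is not above $zz'$, since this would give $z\to_3w\to_4z'$. So $w\to_4z$. It is then not above $e$, since this would give $y\to_3w\to_4z\to_5x$. Thus $w$ is below $e$ and belongs to $\Lambda(Z)$, a contradiction. It follows that $\chi(B(e')\cap Z')\le2q\le\beta$, so $e'$ is low in $Z'$.

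\smallskip
Set $Z_1=Y$ and $Z_{i+1}=Z_i\setminus\Lambda(Z_i)$. By (a), the layers $\Lambda(Z_i)$ partition $Y$. By (c), each edge lies within one layer or joins two consecutive layers. Using separate colours for odd and even layers, we obtain from (b) that $\chi(Y)\le2+2m(q+\beta)$. This closes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dilworth}]
Write $x\to_ty$ if $U_y^t\subset U_x^{t-1}$. These relations are reflexive and have width at most $d$. Also write $x\Rightarrow_1y$ if $U_y^8\subset U_x^0$, and $x\Rightarrow_2y$ if $U_y^{16}\subset U_x^8$. An increasing path from $x$ to $y$ with indices in $\{1,\ldots,8\}$ implies $x\Rightarrow_1y$. One with indices in $\{9,\ldots,16\}$ implies $x\Rightarrow_2y$. We may therefore apply Lemma~\ref{lem:colour} to the incomparability graphs of $\Rightarrow_1$ and $\Rightarrow_2$. The common refinement of the two colourings has at most $L(d)$ classes, and any two elements of a class are comparable for both relations.

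Fix a class, and say that $y$ \emph{must precede} $x$ if $U_y^{16}\not\subset U_x^0$. We claim that this relation has no cycle. Otherwise there are a finite set $\Gamma$ and a cyclic permutation $\sigma$ of $\Gamma$ such that $\sigma x$ must precede $x$ for every $x\in\Gamma$. For $i=1,2$, orient each pair in $\Gamma$ in one direction allowed by $\Rightarrow_i$, and let $\deg_i$ be the out-degree in the resulting tournament.

Let $z$ be $x$ itself or an out-neighbour of $x$ in the first tournament. Then $z\Rightarrow_2\sigma x$ fails, because it would give $U_{\sigma x}^{16}\subset U_z^8\subset U_x^0$. Hence $z\ne\sigma x$, and $z$ is an out-neighbour of $\sigma x$ in the second tournament. Therefore
\[
 \deg_2(\sigma x)\ge\deg_1(x)+1\qquad(x\in\Gamma).
\]
This is impossible, since both degree sums equal $\binom{|\Gamma|}2$.

The relation thus extends to a linear order $\preceq$ on the class, and $x\preceq y$ implies $U_y^{16}\subset U_x^0$. The sets $V_x=\bigcup_{y\succeq x}U_y^{16}$ have the required properties.
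\end{proof}

\subsection{Factorization of the radius vectors}

The lattice property enters the proof of Theorem~\ref{thm:main} only through the next lemma.

\begin{lemma}\label{lem:pairs}
Let $W\subset\RR$ be a lattice, let $J\subset\N$ be finite with $|J|\ge2$, and let $a_n\ge0$. Suppose that for all distinct $n,m\in J$ there is $r^{n,m}\in W$ with $h(r^{n,m}_n)\ge a_n+\varepsilon$ and $h(r^{n,m}_m)\le a_m$. Then $W$ $\varepsilon$-shatters $J$.
\end{lemma}

\begin{proof}
For $\emptyset\ne I\ne J$, use $\bigvee_{n\in I}\bigwedge_{m\in J\setminus I}r^{n,m}$. For $I=\emptyset$ and $I=J$, use the minimum and the maximum of all the $r^{n,m}$, respectively.
\end{proof}

\begin{lemma}\label{lem:factor}
Let $0=\rho_0<\rho_1<\cdots\uparrow1$. For $n\ge1$, let $V_{n,0}\supset V_{n,1}\supset\cdots$ be subsets of a set $W$, and suppose that each $r\in W$ belongs to $V_{n,j}$ for only finitely many pairs $(n,j)$. Define
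\[
 \tilde r_n=\rho_k,\qquad k=\#\{j:r\in V_{n,j}\}.
\]
If the pairs $(n,j)$ can be partitioned into classes $X_1,\ldots,X_L$ on which $(V_{n,j})$ is nested, then all the vectors $\tilde r$ lie in a product of $L$ countable chains.
\end{lemma}

\begin{proof}
Put
\[
 \tilde r^{\,i}_n=\prod_{j:\ (n,j)\in X_i,\ r\notin V_{n,j}}\frac{\rho_j}{\rho_{j+1}} .
\]
Since $\prod_{j\ge k}\rho_j/\rho_{j+1}=\rho_k$, we have $\tilde r=\tilde r^{\,1}\cdots\tilde r^{\,L}$. As $r$ varies, the index sets $\{(n,j)\in X_i:r\notin V_{n,j}\}$ are nested. Hence the vectors $\tilde r^{\,i}$ form a chain for each $i$. It is countable, because $\tilde r^{\,i}$ is determined by the finite set $\{(n,j):r\in V_{n,j}\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, {\rm(2)$\Rightarrow$(3)}]
Put $\eta=\varepsilon/32$, and choose $N$ and $d\ge1$ with $\dim_\eta E_N\le d$. For $n\ge1$, $j\ge0$, and $0\le t\le16$, set
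\[
 U_{n,j}^t=\bigl\{r\in E_N:h(r_n)>(16(j+1)+t)\eta\bigr\}.
\]
Suppose that $d+1$ pairs $(n,j)$ violate the hypothesis of Theorem~\ref{thm:dilworth} for some $t$. Their first entries are distinct, since $U_{n,j'}^t\subset U_{n,j}^{t-1}$ for $j'>j$. As $E_N$ is a lattice, Lemma~\ref{lem:pairs} shows that it $\eta$-shatters these $d+1$ coordinates, a contradiction.

Let $V_{n,j}$ be the sets given by Theorem~\ref{thm:dilworth}. Then $V_{n,j+1}\subset U_{n,j+1}^0=U_{n,j}^{16}\subset V_{n,j}$. Each $r\in E_N$ lies in only finitely many of these sets, because $r\in c_0$. Apply Lemma~\ref{lem:factor} with $h(\rho_k)=16k\eta$. The vector $\tilde r$ is finitely supported. If $\tilde r_n=\rho_k$, then $r\notin V_{n,k}$, and $r\in V_{n,k-1}$ when $k\ge1$. Consequently $16k\eta\le h(r_n)\le16(k+2)\eta$, which gives $|h(r_n)-h(\tilde r_n)|\le\varepsilon$.
\end{proof}

\subsection{Almost-everywhere convergence}

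We use the following maximal inequality, whose proof follows Rota's method \cite{Rota}.

\begin{theorem}[Sun, Lu, and Zu; see Theorem 3.7 in \cite{SLZ}]\label{thm:SLZ}
If $\CC$ is a countable chain and $1<p<\infty$, then
\[
 \Bigl\|\sup_{r\in\CC}|P_rg|\Bigr\|_p\le\frac p{p-1}\|g\|_p,\qquad g\in L^p(\T^\infty).
\]
\end{theorem}

In \cite{SLZ} this is stated for sequences increasing to $(1,1,\ldots)$. That covers finite chains, and the form above follows by monotone convergence. Since the operators $P_r$ are positive, iteration gives
\begin{equation}\label{eq:iterated}
 \Bigl\|\sup_{r\in\CC_1\cdots\CC_L}P_r|g|\Bigr\|_p\le\Bigl(\frac p{p-1}\Bigr)^L\|g\|_p .
\end{equation}

We prove convergence in a non-tangential form. For $\alpha\in[0,1)^\infty$, put
\[
 \Omega_N(E,\alpha)=\bigl\{z\in c_0\cap\D^\infty:\text{ there is $r\in E_N$ with }\varrho(z_n,r_n)\le\alpha_n\text{ for all }n\bigr\}.
\]
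The case $\alpha=0$ of the next proposition is the implication (3)$\Rightarrow$(1), and completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:convergence}
Let $E$ satisfy condition {\rm(3)} of Theorem~\ref{thm:main}, and let $\alpha_n\to0$. Then, for every $f\in H^\infty(\T^\infty)$,
\begin{equation}\label{eq:nontangential}
 \lim_{N\to\infty}\ \sup_{z\in\Omega_N(E,\alpha)}|f(z\zeta)-f^*(\zeta)|=0
 \quad\text{for almost every }\zeta .
\end{equation}
\end{proposition}

\begin{proof}
Assume that $\|f\|_\infty\le1$. We have
\begin{equation}\label{eq:schwarz}
 |f(z)-f(z')|\le2\sup_n\varrho(z_n,z_n')\qquad(z,z'\in c_0\cap\D^\infty).
\end{equation}
Indeed, let $\kappa\in(0,1)$ be the supremum, and let $\phi_n$ be the M\"obius involution exchanging $0$ and $z_n$. The map $\lambda\mapsto\bigl(\phi_n(\lambda\phi_n(z_n')/\kappa)\bigr)_n$ is holomorphic from $\D$ into $c_0\cap\D^\infty$ and sends $0,\kappa$ to $z,z'$. So \eqref{eq:schwarz} follows from the Schwarz lemma.

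Fix $0<\varepsilon<1/2$. Take the chains given by (3), and let $\mathcal Mg$ be the maximal function in \eqref{eq:iterated}. Choose $M$ so that $\alpha_n\le\varepsilon$ for $n>M$. For large $N$ and $z\in\Omega_N(E,\alpha)$, choose corresponding vectors $r$ and $\tilde r$, and put
\[
 z'=(z_1,\ldots,z_M,\tilde r_{M+1},\tilde r_{M+2},\ldots).
\]
By \eqref{eq:schwarz}, $|f(z\zeta)-f(z'\zeta)|\le4\varepsilon$. For $n\le M$, Harnack's inequality bounds the Poisson kernel at $z_n$ by a constant multiple of the kernel at $\tilde r_n$. Since $z'$ is finitely supported, every polynomial $Q$ satisfies
\[
 |(f-Q)(z'\zeta)|\le C\,P_{\tilde r}|f^*-Q|(\zeta),
\]
where $C$ depends only on $\alpha$, $M$, and $\varepsilon$. Each fixed coordinate of $z'$ tends to $1$ as $N\to\infty$, uniformly in $z$, so $Q(z'\zeta)\to Q(\zeta)$ uniformly. Hence, almost everywhere,
\[
 \limsup_{N\to\infty}\ \sup_{z\in\Omega_N(E,\alpha)}|f(z\zeta)-f^*(\zeta)|
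 \le4\varepsilon+C\mathcal M(f^*-Q)(\zeta)+|f^*-Q|(\zeta).
\]
Let $Q\to f^*$ in $L^2$. By \eqref{eq:iterated}, the left-hand side is at most $4\varepsilon$ almost everywhere. Letting $\varepsilon\to0$ along a sequence proves \eqref{eq:nontangential}.
\end{proof}

\section{Consequences and examples}

\subsection{Non-tangential regions and dyadic radii}

\begin{corollary}
Let $E$ be a lattice approach region, and let $\alpha\in[0,1)^\infty$. Then \eqref{eq:nontangential} holds for every $f\in H^\infty(\T^\infty)$ if and only if $E$ satisfies condition {\rm(2)} of Theorem~\ref{thm:main} and $\alpha_n\to0$.
\end{corollary}

\begin{proof}
Only the necessity of $\alpha_n\to0$ remains. Suppose that $\alpha_n\ge a>0$ for infinitely many $n$. Fix $r\in E_N$, and let $W_N$ consist of the vectors obtained by increasing $h(r_n)$ by $h(a)$ for finitely many such $n$. Then $W_N\subset\RR_N\cap\Omega_N(E,\alpha)$ and $\dim_{h(a)}W_N=\infty$. Apply Theorem~\ref{thm:divergence}.
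\end{proof}

\begin{corollary}
Let $E$ be a lattice approach region all of whose coordinates belong to $\{1-2^{-j}:j\ge0\}$, and let $1<p<\infty$. The following are equivalent: $E$ has the Fatou property; $\dim_{\log2}E_N<\infty$ for some $N$; the operator $g\mapsto\sup_{r\in E_N}|P_rg|$ is bounded on $L^p(\T^\infty)$ for some $N$.
\end{corollary}

\begin{proof}
The first condition implies the second by Theorem~\ref{thm:main}. Assume the second, and put $\rho_j=1-2^{-j}$ and $V_{n,j}=\{r\in E_N:r_n>\rho_j\}$. Since $h(\rho_{j+1})-h(\rho_j)\ge\log2$, Lemma~\ref{lem:pairs} bounds the size of any family of these sets that is pairwise incomparable under inclusion. By Dilworth's theorem they split into finitely many nested families. Lemma~\ref{lem:factor} applies with $\tilde r=r$, and \eqref{eq:iterated} gives the third condition. The third implies the first, by density of the trigonometric polynomials in $L^p$.
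\end{proof}

\subsection{Restricted and ordered regions}

Fix positive numbers $\lambda_n\to\infty$, and write the points of $c_0\cap(0,1)^\infty$ as $r_n=\exp(-\lambda_ne^{u_n})$.

\begin{corollary}\label{cor:examples}
\leavevmode
\begin{enumerate}[label=\rm(\arabic*)]
\item Let $d$ be a pseudometric on $\N$. The region defined by $|u_n-u_m|\le d(n,m)$ for all $n,m$ has the Fatou property if and only if $(\N,d)$ is totally bounded.
\item Let $0\le K\le\infty$. The region defined by $u_1\le u_2\le\cdots\le u_1+K$ has the Fatou property if and only if $K<\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
Both sets are lattice approach regions. With $t=\lambda_ne^{u_n}$, the derivative of $h(r_n)$ with respect to $u_n$ is $-t/\sinh t$. Its modulus is at most $1$, and it is at least $1/2$ when $t\le1$.

(1) If $\{n,m\}$ is $\varepsilon$-shattered, then $u_n-u_m$ takes two values that differ by at least $2\varepsilon$, so $d(n,m)\ge\varepsilon$. Total boundedness therefore makes every $\dim_\varepsilon$ finite. Conversely, let $J$ be a finite $\varepsilon$-separated set. For large $T$, the sequences $u_n=\min\{\varepsilon,d(n,I)\}-T$, $I\subset J$, lie in any prescribed tail and $\varepsilon/2$-shatter $J$.

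(2) Let $J$ be $\varepsilon$-shattered, and let $u,u'$ realize the two alternating patterns on $J$. Between consecutive elements of $J$, the sequence $u-u'$ changes by at least $2\varepsilon$. Its total variation is at most $2K$, so $|J|\le1+K/\varepsilon$. If $K=\infty$, take $u_n=2n+\mathbf 1_{\{n\notin I\}}-T$ for $n\le m$ and $u_n=2m+1-T$ for $n>m$. For large $T$, these sequences lie in any prescribed tail and $\frac12$-shatter $\{1,\ldots,m\}$.
\end{proof}

If $(\lambda_n)$ is non-decreasing, the regions in part (2) satisfy $r_1\ge r_2\ge\cdots$. For $K=\infty$, Theorem~\ref{thm:divergence} and Remark~\ref{rem:monotone} recover the two failures of convergence found in \cite{SLZ}. For finite $K$, convergence holds along every approach in the region, even one that depends on the boundary point.

\subsection{A region that is not a lattice}

The lattice hypothesis cannot be removed from Theorem~\ref{thm:main}. The example below is an analytic version of the configuration used by Rudin \cite{Rudin}.

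\begin{proposition}\label{prop:nonlattice}
There is an approach region $E$ without the Fatou property such that $\dim_\varepsilon E\le5$ for every $\varepsilon>0$.
\end{proposition}

\begin{proof}
Define $\tau_k>1$ by $e^{\tau_k}=(k+2)\log^2(k+2)$. Then $\sum_ke^{-\tau_k}<\infty$ and $\sum_k\tau_ke^{-\tau_k}=\infty$. Divide $\N$ into consecutive blocks $J_k$ whose lengths $n_k>\tau_k$ are so large that $\tau_k^{-\tau_k/n_k}\ge1/2$ and $(1-\tau_k/n_k)^{n_k-1}\ge e^{-\tau_k}/2$. Let $\zeta^{(i)}$ denote $\zeta$ with its $i$th coordinate replaced by $0$.

Let $\varphi_k$ be the outer function with modulus $1/\tau_k$ on an arc of measure $\tau_k/n_k$ and modulus $1$ elsewhere. Thus $|\varphi_k(0)|\ge1/2$. The function $\prod_{i\in J_k}\varphi_k(z_i)$ has $L^1$ norm at most $e^{1-\tau_k}$. With probability at least $\tau_ke^{-\tau_k}/2$, exactly one $\zeta_i$ with $i\in J_k$ lies in the arc, and the product then has modulus at least $1/2$ at $\zeta^{(i)}$. A Fej\'er mean, multiplied by a constant slightly less than $1$, gives a polynomial $g_k$ in the variables of $J_k$ with
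\[
 \|g_k\|_\infty<1,\qquad\|g_k\|_1\le e^{1-\tau_k},\qquad
 m_\infty\Bigl(\max_{i\in J_k}|g_k(\zeta^{(i)})|\ge\tfrac14\Bigr)\ge\tfrac14\tau_ke^{-\tau_k}.
\]
These events are independent, so almost every $\zeta$ belongs to infinitely many of them.

Define $f$ by \eqref{eq:recursion}. For $i\in J_k$, let $r^{k,i}$ equal $1-\delta_k$ on $(J_1\cup\cdots\cup J_k)\setminus\{i\}$ and $0$ elsewhere. At $r^{k,i}\zeta$ we have $|f-F_k|\le\sum_{l>k}|g_l(0)|\to0$. Hence, if $\delta_k$ decreases to $0$ sufficiently fast, then almost everywhere
\[
 f(r^{k,i}\zeta)-f^*(\zeta)=G_k(\zeta)g_k(\zeta^{(i)})+o(1)
 \quad\text{uniformly for }i\in J_k .
\]
By \eqref{eq:gate}, the region $E=\{r^{k,i}\}$ does not have the Fatou property.

Finally, fix a set $J$ of $m$ coordinates and levels $a_n\ge0$. Each set $\{n\in J:h(r^{k,i}_n)>a_n\}$ arises from a member of one nested family by deleting at most one point. There are at most $(m+1)^2$ such sets. If $J$ is shattered, then $2^m\le(m+1)^2$, and so $m\le5$.
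\end{proof}

\end{document}
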